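\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\UDP}{\textsf{UDP}}
\newcommand{\SMP}{\textsf{SMP}}
\newcommand{\tset}{\mathcal{T}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\phi}{\varphi}

\title{Independent Set, Induced Matching, and Pricing:\\ Tight Approximation Hardness without Dispersers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
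Chalermsook, Laekhanukit and Nanongkai (FOCS 2013) proved nearly tight inapproximability results for three problems, through a chain of reductions built on dispersers and semi-induced matchings. We give a short proof that starts from the same PCP and uses neither tool. Suppose that, for every $\gamma>0$, 3SAT formulas of size $N$ cannot be decided in randomized time $2^{O(N^{1-\gamma})}$. Then, for every $\epsilon>0$:
\begin{itemize}
\item For all sufficiently large $k$, the \emph{$k$-hypergraph pricing} problem on $n$ items cannot be approximated within $\min\{k^{1-\epsilon},n^{1/2-\epsilon}\}$ in polynomial time.
\item For all sufficiently large $r\le n^{1-\epsilon}$, neither \emph{maximum independent set} nor \emph{maximum bipartite induced matching} can be approximated within $r$ in time $2^{n^{1-\epsilon}/r^{1+\epsilon}}\poly(n)$.
\end{itemize}
The proof samples a list of conjunctions over $h$ Boolean variables and turns it into an instance of each problem. All three optima lie within $8h$ of the number of conjunctions that can be satisfied together. For induced matching this follows from the pigeonhole principle, and for pricing from summing a geometric series.
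\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13} determined, up to an $\epsilon$ in the exponent, how well the $k$-hypergraph pricing problem can be approximated in polynomial time. Their reduction to pricing has size exponential in $k$. This led them to a second question, the trade-off between running time and approximation ratio for independent set and induced matching, which they settled to the same accuracy. The purpose of this paper is to prove these theorems more simply. We import one result, the PCP of~\cite{ST00,MR10}, which is also the starting point of~\cite{CLN13}.

The complexity assumption needs a comment. The theorems of~\cite{CLN13} are stated under the Exponential Time Hypothesis (ETH), applied to randomized algorithms. Two preprints of October 2026 refute the ETH~\cite{Claude26,OpenAI26}, so a $2^{o(N)}$-time algorithm for 3SAT is no longer a meaningful conclusion. The reductions of~\cite{CLN13} in fact lead to running time $2^{O(N^{1-\gamma})}$ for a constant $\gamma>0$, and this stronger conclusion is the one we prove. It contradicts the randomized form of the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90}, which is consistent with the new algorithms~\cite{MIT26}.

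\subsection{Problems}

\paragraph{$k$-Hypergraph Pricing}
There are $n$ items in unlimited supply and $m$ consumers. Consumer $c$ has a budget $B_c>0$ and a nonempty set $S_c$ of at most $k$ items; different consumers may have the same set. Given nonnegative prices $p$, the cost of a set $S$ of items is
\[
p(S)=\min_{v\in S}p(v)\quad\text{(\emph{unit-demand}, \UDP)}\qquad\text{or}\qquad
p(S)=\sum_{v\in S}p(v)\quad\text{(\emph{single-minded}, \SMP)},
\]
where an empty minimum is $\infty$. Consumer $c$ pays $p(S_c)$ if this is at most $B_c$, and pays nothing otherwise. We seek prices that attain the maximum revenue $\opt$. An $O(k)$-approximation is due to Balcan and Blum~\cite{BB07}. Lower bounds were developed in~\cite{Briest08,BK11,CCKK12,CLN-SODA13} and had reached $k^{1/2-\epsilon}$ before~\cite{CLN13}.

\paragraph{Bipartite Induced Matching}
A matching is \emph{induced} if its endpoints span no further edge. The task is to compute the largest size $\im(G)$ of such a matching in a bipartite graph $G$. For maximum degree $d$, a greedy algorithm has ratio $O(d)$. The hardness of $d^{1/2-\epsilon}$ from~\cite{CLN-SODA13} was raised to $d^{1-\epsilon}$ in~\cite{CLN13}.

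\paragraph{Independent Set}
The task is to compute the largest number $\alpha(G)$ of pairwise nonadjacent vertices. Feige et al.~\cite{FGLSS96} connected this problem to PCPs, and H{\aa}stad~\cite{Hastad99} proved that it is hard to approximate within $n^{1-\epsilon}$. Ratio $r$ is achievable in time $2^{n/r}\poly(n)$~\cite{CKPW08,BEP11}; see~\cite{BCLNN19} for an improvement by logarithmic factors in the exponent.

\subsection{Our Results}

We reprove Theorems 1.1--1.3 of~\cite{CLN13}. The parameters $k$ and $r$ may be constants or functions of $n$ computable in time $\poly(n)$. Bounds on them need only hold for large $n$.

\begin{theorem}[$k$-hypergraph pricing; proof in Sections~\ref{sec:pricing} and~\ref{sec:algo}]\label{thm:pricing}
For every $\epsilon>0$ there is $k_0$ such that the following holds for both \UDP{} and \SMP{} and every $k=k(n)\ge k_0$. Under randomized SH, $k$-hypergraph pricing has no polynomial-time $\min\{k^{1-\epsilon},n^{1/2-\epsilon}\}$-approximation. For constant $k$, the assumption $\NP\ne\ZPP$ suffices. On the other hand, ratio $O(\min\{k,\sqrt{n\log n}\})$ is achievable in polynomial time.
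\end{theorem}

\begin{theorem}[Independent set; proof in Section~\ref{sec:graphs}]\label{thm:is}
For every $\epsilon>0$ there is $r_0$ such that the following holds for every nondecreasing $r=r(n)$ with $r_0\le r\le n^{1-\epsilon}$. Under randomized SH, maximum independent set on $n$-vertex graphs has no $r$-approximation running in time $2^{n^{1-\epsilon}/r^{1+\epsilon}}\poly(n)$.
\end{theorem}

For $r>n^{1-\epsilon}$ we have $2^{n^{1-\epsilon}/r^{1+\epsilon}}<2$, so this is the whole nontrivial range. The proof in~\cite{CLN13} is written out for $r\le n^{1/2-\epsilon}$, with a remark that it extends.

\begin{theorem}[Bipartite induced matching; proof in Section~\ref{sec:graphs}]\label{thm:im}
Theorem~\ref{thm:is} also holds for maximum induced matching in bipartite graphs. Moreover, for every $\epsilon>0$ and every sufficiently large constant $d$, this problem has no polynomial-time $d^{1-\epsilon}$-approximation on bipartite graphs of maximum degree at most $d$, unless $\NP=\ZPP$.
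\end{theorem}

\subsection{Techniques}

The conflict graph of a PCP is a union of complete bipartite graphs, one for each proof bit. In~\cite{CLN13} its degree is reduced by replacing each of them with a disperser, and much of the analysis controls the solutions that the missing edges make possible. We reduce the degree by deleting \emph{vertices} only. The bipartite graphs then remain complete, and each can add only a constant to the size of an induced matching or to the revenue. This observation, and the additive revenue bound that it gives (Lemma~\ref{lem:pricing}), account for the simplification. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.7cm}|p{6.9cm}|p{5.2cm}}
\hline
\textbf{Task} & \textbf{In \cite{CLN13}} & \textbf{Here}\\
\hline
Degree bound & Near-optimal random dispersers, using a balanced predicate and large variable degrees & Copy the variables and apply Markov's inequality\\
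\hline
Matching bound & Disperser lemma for semi-induced matchings under every vertex order & One extra edge per literal\\
\hline
Budgets & Random coloring, balls and bins, removal of congested items & Greedy coloring\\
\hline
Revenue bound & Extraction of a semi-induced matching from the tight consumers & One geometric series per literal\\
\hline
\end{tabular}
\caption{The steps that follow the PCP in the two proofs.}\label{tab:compare}
\end{table}

The individual tools come from earlier work. The conflict graph is that of~\cite{FGLSS96}, and amplification by sampling goes back to Berman and Schnitger~\cite{BS92} and Zuckerman~\cite{Zuckerman96}. These two tools already suffice for independent set without a degree bound, as in the proof of Bansal et al.~\cite{BCLNN19} for constant $r$, so we claim no new idea for Theorem~\ref{thm:is} taken alone. Copying variables, sampling constraints and discarding those of high degree is Trevisan's method for bounded-occurrence constraint problems~\cite{Trevisan01}; see also~\cite{LM23}. Reading several copies of a proof symbol to keep the soundness small is used in the regularization of PCPs~\cite{HM23}. Geometric budgets indexed by a coloring appear in Briest and Krysta~\cite{BK11}. The bipartite double of a graph, and the plan of separating the intended part of a solution from a remainder that a product makes negligible, follow~\cite{CCKK12,CLN-SODA13,CLN13}.

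\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. The lower bounds are proved in Sections~\ref{sec:system}--\ref{sec:pricing}. Section~\ref{sec:algo} proves the algorithmic part of Theorem~\ref{thm:pricing}.

\section{Overview of the Hardness Proof}\label{sec:overview}

In this section only, we ignore factors $N^{\epsilon}$ and $k^{\epsilon}$. The reduction has two steps:
\[
\text{3SAT of size }N\ \Longrightarrow\
\underbrace{kh\text{ conjunctions on }h\approx N\text{ variables}}_{\text{value about $kh$, or less than $h$}}
\ \Longrightarrow\
\underbrace{\text{each of the three problems}}_{\text{optimum = value}\,+\,O(h)}.
\]
The value is the largest number of conjunctions that one assignment satisfies.

In the first step, each conjunction is a random accepting view of $O(\log k)$ runs of the verifier. If the queries are spread evenly, then each variable lies in about $k$ of the $kh$ conjunctions. The sample therefore has degree about $k$ as well as gap about $k$.

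In the second step, conjunctions become vertices or items. Whatever a solution gains beyond the value is charged to the $2h$ literals, a constant to each. An additive error of $O(h)$ changes the gap by only a constant factor. The pricing instance has $kh$ items and at most $kh2^k$ consumers, so we can afford any $k$ slightly below $N$. This gives a gap of about $\sqrt n$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. The size $N$ of a formula is its number of variables plus clauses, and is assumed to be large. Our theorems get stronger as $\epsilon$ decreases, so we take $\epsilon$ rational and less than $1/2$. All we use about an algorithm with ratio $r$ is that it returns a number between $1/r$ times the optimum and the optimum.

\paragraph{Systems of Terms:}
A \emph{term} is a set of literals, read as their conjunction. It is \emph{consistent} if it contains no literal $u$ together with its negation $\bar u$. Two terms \emph{overlap} if they share a variable, and they \emph{conflict} if one contains some $u$ and the other contains $\bar u$.

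A \emph{system} $\tset$ is a list of consistent terms; repeated entries count as different terms. It is \emph{$k$-bounded} if each term overlaps fewer than $k$ others. Its \emph{value} $\val(\tset)$ is the largest number of its terms that one assignment satisfies. Since the terms are consistent, this is also the largest size of a set of terms no two of which conflict.

\paragraph{The PCP:}
We use the verifier of Samorodnitsky and Trevisan~\cite{ST00} in the nearly-linear size version of Moshkovitz and Raz~\cite[Corollary~14]{MR10}. The same result is quoted in~\cite[Theorem~4.2]{CLN13}.

\begin{theorem}[\cite{ST00,MR10}]\label{thm:pcp}
Fix $\eta>0$ and a sufficiently large integer $f$. Then 3SAT has a polynomial-time verifier that, on a formula of size $N$, uses $\lceil(1+\eta)\log N\rceil$ random bits to select $q=f^2+2f$ positions of a binary proof. For each random string, $2^{2f}$ of the $2^q$ possible answers are accepting. For a satisfiable formula, some proof is accepted with probability at least $1/2$. For an unsatisfiable formula, every proof is accepted with probability at most $2^{-f^2+1}$.
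\end{theorem}

\paragraph{Satisfiability Hypothesis:}
We use the following form; see~\cite{MIT26} for equivalent ones. An algorithm that violates it also violates the randomized ETH, so our statements imply those of~\cite{CLN13}.

\begin{hypothesis}[Randomized SH]
There is no $\gamma>0$ for which a bounded-error randomized algorithm decides 3SAT in time $2^{O(N^{1-\gamma})}$.
\end{hypothesis}

\section{Bounded Systems with Few Variables and a Large Gap}\label{sec:system}

All three lower bounds come from the following construction.

\begin{theorem}[Hard $k$-bounded systems]\label{thm:system}
For every $\delta\in(0,1)$ there are a constant $k_0$ and a randomized algorithm as follows. Given a 3SAT formula $\phi$ of size $N$ and an integer $k\ge k_0$, it outputs in time $\poly(N,k)$ a $k$-bounded system $\tset$ of at most $kh$ terms on $h$ variables. The number $h$ is computed from $N$ alone and satisfies $N\le h=O(N^{1+\delta})$.
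\begin{itemize}
\item \textup{(Completeness)} If $\phi$ is satisfiable, then $\val(\tset)\ge 9k^{1-\delta}h$ with probability at least $1/k$.
\item \textup{(Soundness)} If $\phi$ is unsatisfiable, then $\val(\tset)<h$ with probability at least $1-2^{-h}$.
\end{itemize}
\end{theorem}

Throughout this section $\eta=\delta/4$, and hidden constants depend only on $\delta$.

\subsection{Spreading the Queries}

\begin{lemma}\label{lem:spread}
There are constants $s\in(0,1)$ and $\ell$ such that $\phi$ determines a distribution $\dist$ on terms of at most $\ell$ literals, over $h$ variables with $h$ as in Theorem~\ref{thm:system}. It can be sampled in polynomial time from $O(\log N)$ random bits, and a sample has the following properties.
\begin{enumerate}
\item[(a)] It contains any given variable with probability at most $\ell/h$.
\item[(b)] If $\phi$ is satisfiable, then some fixed assignment satisfies it with probability at least $s^{\eta}$.
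\item[(c)] If $\phi$ is unsatisfiable, then every fixed assignment satisfies it with probability at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pcp} with $f$ so large that $2f+1\le\eta f^2$, and put $s=2^{-f^2}$. A random string and an accepting answer give a \emph{view}: the $q$ literals, over the proof bits, which assert that this answer is received. The number of views is $M=2^{2f+\lceil(1+\eta)\log N\rceil}$. The fraction of views that a proof satisfies is $2^{-2f}$ times its acceptance probability. This fraction is at least $2^{-2f-1}\ge s^\eta$ for some proof if $\phi$ is satisfiable, and at most $s/2$ for every proof otherwise.

If the proof bit $x$ occurs $d_x\ge1$ times in the views, create $D_x$ copies of it, where $D_x$ is the power of two in $[d_x,2d_x)$. The copies are our variables. As $\sum_x d_x=qM$, we can add unused variables to make their number exactly $h=2qM$. Put $\rho=f^2+1$ and $\ell=2q\rho$. To sample from $\dist$, choose a uniformly random view and replace each of its literals by $\rho$ literals of the same sign, on independent uniformly random copies of its bit.

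A given copy of $x$ appears with probability at most $(d_x/M)(\rho/D_x)\le\rho/M=\ell/h$, which is (a). For (b), give every copy the value of its bit in the good proof. For (c), fix an assignment to the copies and define a proof by majority vote, breaking ties arbitrarily. The chosen view is satisfied by this proof with probability at most $s/2$. Any other view has a literal that is true on at most half of the copies, so the resulting term is satisfied with probability at most $2^{-\rho}=s/2$.
\end{proof}

\subsection{The Construction (Proof of Theorem~\ref{thm:system})}\label{sec:construction}

Let $R=\lfloor k^{1-2\eta}\rfloor$, and let $t$ be the least integer with $s^t\le 1/(12k)$. Then
\[
t=O(\log k)\qquad\text{and}\qquad \beta:=s^{\eta t}=\Omega(k^{-\eta}).
\]
Draw independent terms $T_1,\dots,T_{Rh}$, each the union of $t$ independent samples from $\dist$. Call $T_i$ \emph{crowded} if it overlaps at least $k$ of the other drawn terms. Let $\tset$ consist of the drawn terms that are consistent and not crowded. It is $k$-bounded and has at most $kh$ terms.

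\paragraph{Completeness:}
The assignment from (b) satisfies $T_i$ with probability at least $\beta$, and a satisfied term is consistent. The term $T_i$ has at most $\ell t$ variables, and by (a) each of them lies in a given $T_j$, $j\ne i$, with probability at most $\ell t/h$. So $T_i$ overlaps at most $(\ell t)^2R$ other terms in expectation. By Markov's inequality, if $k_0$ is large enough,
\[
\Pr[T_i\text{ is crowded}]\le(\ell t)^2R/k=O(k^{-2\eta}\log^2k)\le\beta/2 .
\]
Hence $T_i$ is both satisfied and kept with probability at least $\beta/2$. Again for large $k_0$,
\begin{equation}\label{eq:mean}
\mathbb{E}[\val(\tset)]\ge\beta Rh/2=\Omega(k^{1-3\eta})\,h\ge10k^{1-\delta}h .
\end{equation}
Since $\val(\tset)\le kh$ always, we get $\val(\tset)\ge9k^{1-\delta}h$ with probability at least $k^{-\delta}\ge1/k$.

\paragraph{Soundness:}
By (c), a fixed assignment satisfies $h$ specified drawn terms with probability at most $s^{th}$. Therefore
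\[
\Pr[\val(\tset)\ge h]\le2^h\binom{Rh}{h}s^{th}\le(2eRs^t)^h\le(e/6)^h\le2^{-h}.
\]
This proves Theorem~\ref{thm:system}.\qed

\subsection{Deciding Satisfiability}

Given $\delta$, $k$ and $h$, an \emph{estimator} is an algorithm that takes any $k$-bounded system $\tset$ of at most $kh$ terms on $h$ variables and returns a number between $\val(\tset)/k^{1-\delta}$ and $\val(\tset)+8h$.

\begin{corollary}\label{cor:decide}
Let $\delta$, $k_0$ and $h$ be as in Theorem~\ref{thm:system}.
\begin{enumerate}
\item[(i)] If $k_0\le k\le\poly(N)$, then $\phi$ can be decided with bounded error in polynomial time plus $2k$ calls to an estimator.
\item[(ii)] If some constant $k\ge k_0$ has a polynomial-time estimator that works for all $h$, then $\NP=\ZPP$.
\end{enumerate}
\end{corollary}

\begin{proof}
The estimate is at least $9h$ when $\val(\tset)\ge9k^{1-\delta}h$, and less than $9h$ when $\val(\tset)<h$. For (i), draw $2k$ independent systems and accept if some estimate is at least $9h$. The error probability is at most $(1-1/k)^{2k}\le e^{-2}$ for satisfiable $\phi$, and at most $2k2^{-h}=o(1)$ for unsatisfiable $\phi$.

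For (ii) we remove the first kind of error, by combining random shifts~\cite{Lautemann83} with two-point sampling~\cite{CG89}. Now $t$ is constant, so a drawn term is a function $T(\omega)$ of $O(\log N)$ random bits. Adding unused bits if necessary, regard $\omega$ as a uniform element of a field $\F$ of characteristic two with $Rh\le|\F|\le\poly(N)$. Fix distinct $a_1,\dots,a_{Rh}\in\F$ and draw $\omega_1,\dots,\omega_{Rh}\in\F$ independently. For \emph{every} $(y,z)\in\F^2$, run the construction with $T_i=T(\omega_i+y+a_iz)$. Accept if some estimate is at least $9h$.

For fixed $(y,z)$ the terms are independent, so an unsatisfiable formula is accepted with probability at most $|\F|^22^{-h}=o(1)$. For fixed $\omega_1,\dots,\omega_{Rh}$ and uniform $(y,z)$, the terms have the right distribution and are pairwise independent. The proof of \eqref{eq:mean} uses nothing more, so a satisfiable formula is always accepted. Thus $\NP\subseteq\mathsf{coRP}\subseteq\mathsf{coNP}$. This gives $\NP=\mathsf{coNP}\subseteq\mathsf{RP}\cap\mathsf{coRP}=\ZPP$.
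\end{proof}

\section{Tight Hardness of Independent Set and Induced Matching}\label{sec:graphs}

\begin{lemma}[From systems to graphs]\label{lem:graphs}
From a $k$-bounded system $\tset$ on $h$ variables one can build, in polynomial time, a graph $G$ on $|\tset|$ vertices and a bipartite graph $H$ on $2|\tset|$ vertices, both of maximum degree at most $k$, such that
\[
\alpha(G)=\val(\tset)\le\im(H)\le\val(\tset)+2h .
\]
\end{lemma}

\subsection{The Reduction and Its Analysis (Proof of Lemma~\ref{lem:graphs})}

The vertices of $G$ are the terms, and conflicting terms are adjacent. Thus $\alpha(G)=\val(\tset)$. The graph $H$ has a left vertex $T'$ and a right vertex $T''$ for each term $T$, and an edge $T'U''$ whenever $T=U$ or $T$ conflicts with $U$. The degree bounds hold because conflicting terms overlap.

A set of edges of the form $T'T''$ is an induced matching exactly when no two of its terms conflict. So $\im(H)\ge\val(\tset)$, and every induced matching has at most $\val(\tset)$ edges of this form. Label each of its other edges $T'U''$ by a literal $u$ with $u\in T$ and $\bar u\in U$. If two of them, $T_1'U_1''$ and $T_2'U_2''$, had the same label, then $T_1'U_2''$ would be an edge joining them. Hence the labels are distinct, and there are at most $2h$ such edges.\qed

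\subsection{Subexponential-Time Hardness (Proof of Theorems~\ref{thm:is} and~\ref{thm:im})}

Suppose that either problem has an $r$-approximation with the stated running time. Apply Theorem~\ref{thm:system} with $\delta=\epsilon/2$, and put $r_0=k_0$ and $k(n)=\lceil r(n)^{1/(1-\delta)}\rceil$. The function $k(n)$ is nondecreasing, and $k_0\le k(n)\le2n^{1-\delta}$ because $r(n)\le n^{1-2\delta}$.

Given $\phi$, let $n$ be the least integer that is at least $h$ and satisfies $n\ge2hk(n)$. Every $n\ge(4h)^{1/\delta}$ qualifies, so $n\le\poly(N)$. By minimality, $n-1<2hk(n-1)\le2hk(n)$. Hence $n=2hk$, where we write $k=k(n)$ and $r=r(n)$.

Given a system, build $G$ or $H$ and pad it to exactly $n$ vertices. For $G$ add vertices adjacent to all others, and for $H$ add isolated vertices. The optimum stays between $\val(\tset)$ and $\val(\tset)+2h$. Since $r\le k^{1-\delta}$, running the assumed algorithm on this graph is an estimator. Since $k^{1-\epsilon}\le2r$, the exponent of its running time is
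\[
n^{1-\epsilon}/r^{1+\epsilon}\le(2h)^{1-\epsilon}k^{1-\epsilon}/r\le4h^{1-\epsilon}=O(N^{1-\epsilon/2}).
\]
By Corollary~\ref{cor:decide}(i), 3SAT can be decided in randomized time $2^{O(N^{1-\epsilon/2})}$, contrary to randomized SH.

For the bounded-degree statement, take $\delta=\epsilon$ and $k=d\ge k_0$. A polynomial-time $d^{1-\epsilon}$-approximation applied to $H$ is an estimator, so Corollary~\ref{cor:decide}(ii) gives $\NP=\ZPP$.\qed

\section{Hardness of $k$-Hypergraph Pricing}\label{sec:pricing}

\begin{lemma}[From systems to pricing]\label{lem:pricing}
From a $k$-bounded system $\tset$ on $h$ variables one can build, in time $2^k\poly(|\tset|,h,k)$, a $k$-hypergraph pricing instance with $|\tset|$ items and at most $2^k|\tset|$ consumers such that, for both \UDP{} and \SMP,
\[
\val(\tset)\le\opt\le\val(\tset)+8h .
\]
\end{lemma}

\subsection{From Systems to Pricing (Proof of Lemma~\ref{lem:pricing})}

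\subsubsection{The Reduction}

Greedily give each term $T$ a color $\chi(T)\in\{1,\dots,k\}$ so that overlapping terms have different colors. The items are the terms. For a literal $u$ and a term $T$, put
\[
F_u=\{U\in\tset:\bar u\in U\},\qquad S_T=\{T\}\cup\bigcup_{u\in T}F_u,\qquad B_T=2^{-\chi(T)} .
\]
The set $S_T$ consists of $T$ and the terms that conflict with it, so $|S_T|\le k$. For each $T$, create a \emph{group} of $1/B_T$ consumers, each with set $S_T$ and budget $B_T$. Under prices $p$, this group pays $p(S_T)/B_T$ in total if $p(S_T)\le B_T$, and nothing otherwise. In particular, no group pays more than $1$.

\subsubsection{Analysis}

\paragraph{Completeness:}
Let $A$ be a set of $\val(\tset)$ terms, no two of which conflict. Price each $T\in A$ at $B_T$. Price every other item at $1$ for \UDP{} and at $0$ for \SMP. For $T\in A$ we have $S_T\cap A=\{T\}$, so $p(S_T)=B_T$ and the group of $T$ pays $1$.

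\paragraph{Soundness:}
Fix any prices $p$. Call $T$ a \emph{leader} if its price is strictly lower (for \UDP) or strictly higher (for \SMP) than the price of every term that conflicts with it. Two leaders cannot conflict, so the groups of the leaders pay at most $\val(\tset)$ in total.

Now suppose that $T$ is not a leader and that $p(S_T)\le B_T$. We claim that
\begin{equation}\label{eq:charge}
p(S_T)\le2\sum_{u\in T:\ p(F_u)\le B_T}p(F_u).
\end{equation}
\begin{itemize}
\item For \UDP, the minimum price in $S_T$ is attained by an item other than $T$. Hence some $u\in T$ has $p(F_u)=p(S_T)\le B_T$.
\item For \SMP, some other item of $S_T$ costs at least as much as $T$. Hence $p(S_T)\le2p(S_T\setminus\{T\})\le2\sum_{u\in T}p(F_u)$. Moreover, every $u\in T$ has $p(F_u)\le p(S_T)\le B_T$.
\end{itemize}
Divide \eqref{eq:charge} by $B_T$, sum over these $T$, and exchange the order of summation. The groups of the non-leaders pay at most
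\[
2\sum_{u}\ \sum_{T\ni u:\ B_T\ge p(F_u)}\frac{p(F_u)}{B_T}.
\]
The terms containing a fixed literal $u$ overlap one another, so their budgets are distinct powers of two. Each summand is at most $1$, and so the inner sum is at most $1+\frac12+\frac14+\dots=2$. There are $2h$ literals, and therefore the non-leaders contribute at most $8h$.\qed

\subsection{Main Hardness Results (Proof of the Lower Bounds in Theorem~\ref{thm:pricing})}

Suppose that a polynomial-time algorithm has ratio $\min\{k(n)^{1-\epsilon},n^{1/2-\epsilon}\}$. Take $k_0$ and $h$ from Theorem~\ref{thm:system} with $\delta=\epsilon$, and put
\[
n=h^2,\qquad K=\min\{k(n),\lceil h^{1-\epsilon}\rceil\}.
\]
Then $k_0\le K\le h$. Given a $K$-bounded system of at most $Kh\le n$ terms, apply Lemma~\ref{lem:pricing} and add items that nobody wants until there are exactly $n$. Every consumer's set has at most $K\le k(n)$ items, so the algorithm applies. Its ratio on this instance is
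\[
\min\{k(n)^{1-\epsilon},h^{1-2\epsilon}\}\le K^{1-\epsilon},
\]
because $1-2\epsilon\le(1-\epsilon)^2$. We thus have an estimator for the parameter $K$ that runs in time $2^{O(K)}\poly(N)$. Since $K=O(N^{(1+\epsilon)(1-\epsilon)})$, Corollary~\ref{cor:decide}(i) decides 3SAT in randomized time $2^{O(N^{1-\epsilon^2})}$, contrary to randomized SH.

If $k$ is constant, then Lemma~\ref{lem:pricing} followed by the algorithm is a polynomial-time estimator for $k$ itself, and Corollary~\ref{cor:decide}(ii) gives $\NP=\ZPP$.\qed

\section{Approximation Algorithms for $k$-Hypergraph Pricing}\label{sec:algo}

It remains to prove the upper bound in Theorem~\ref{thm:pricing}. The algorithms are those of~\cite{BB07,GHKKKM05,CLN13}, and we include their analysis for completeness.

Let $W$ be the largest budget, so that $\opt\ge W$. We credit each payment to the items bought, breaking ties arbitrarily for \UDP. To \emph{switch off} an item is to price it at $2W$ for \UDP{} and at $0$ for \SMP. When some items are switched off, every consumer still pays at least what she previously paid for the remaining items.

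\paragraph{Ratio $O(k)$:}
Let $P$ be the power of two in $[2k,4k)$. Keep each item with probability $1/P$, pairwise independently, and switch off the rest. Give each kept item $v$ the price that earns most from the consumers whose only kept item is $v$; it is enough to try their budgets. This price earns at least as much from them as the price of $v$ in an optimal solution would. A given $v\in S_c$ is the only kept item of $S_c$ with probability at least $1/P-(k-1)/P^2\ge1/(8k)$. So the expected revenue is at least $\opt/(8k)$, and we can try every point of a sample space of polynomial size.

\paragraph{Ratio $O(\sqrt{n\log n})$:}
Let $L=\lceil\log(2nm)\rceil+1$ and $\pset=\{W2^{-j}:0\le j<L\}$. We return the better of two solutions.

The first puts the best single price from $\pset$ on all items. A consumer with $B_c\ge W/(2m)$ pays at least $B_c/2$ at one of these prices, namely $B_c$ (for \UDP) or $B_c/|S_c|$ (for \SMP) rounded down to $\pset$. Such consumers hold at least half of the total budget, so the ratio is at most $4L$.

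The second splits the items into $\lceil n/b\rceil$ blocks of size at most $b=\lceil L/\log L\rceil$. For each block, it switches off all other items and tries every way of pricing each item of the block from $\pset$ or switching it off. This takes $(L+1)^b=2^{O(L)}=\poly(n,m)$ trials per block. In an optimal solution, the items priced outside $[W/(2nm),W]$ earn at most $W/2\le\opt/2$. Switch these off, keep only the block whose other items earned most, and round their prices down to $\pset$. This is one of the trials, and it earns at least $\opt/(4\lceil n/b\rceil)$.

If $L\le\sqrt{n\log n}$, the first ratio is $O(\sqrt{n\log n})$. Otherwise $b=\Omega(\sqrt{n/\log n})$, and the second ratio is $O(\sqrt{n\log n})$. This completes the proof of Theorem~\ref{thm:pricing}.\qed

\section{Open Problems}

Like the reductions of~\cite{CLN13}, ours is randomized. Only the soundness bound in Section~\ref{sec:construction} needs more than pairwise independence. Is there an equally short deterministic proof of Theorem~\ref{thm:system} that covers all $k$? The one deep ingredient left in the argument is Theorem~\ref{thm:pcp}, of which we use only the consequence stated in Lemma~\ref{lem:spread}. It would be interesting to have a more direct proof of that lemma.

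\end{document}
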